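\documentclass[letterpaper,10pt,conference]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}

\title{The Smallest Field for Minimum Bandwidth Regenerating Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper considers the open problem of finding the smallest field over which an exact-repair minimum bandwidth regenerating (MBR) code with parameters $(n,k,d)$ exists. The problem is solved for scalar linear codes, for all $2\le k\le d$ and every $n$ that is large enough in terms of $d$. The largest number of nodes over $\bbF_q$ is shown to be $q+1$ for odd $q$ and $q+2$ for even $q$, except that it is $q+3$ when $q$ is even and $d=3$. The codes for even $q$ are longer than the corresponding maximum distance separable (MDS) codes, and are therefore out of reach of the product-matrix construction. For odd $q$, the converse is proved by attaching a rational curve to each node and showing that these curves become lines in a plane. For $k=d$, results are also obtained without any assumption on $n$. In particular, in characteristic two an $(n,d,d)$ MBR code exists if and only if a linear $[n-1,d]$ MDS code does.
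\end{abstract}

\section{Introduction}
A distributed storage system protects a file by spreading coded data over many nodes. In an $(n,k,d)$ regenerating code, a file of $F$ symbols from $\bbF_q$ is stored on $n$ nodes that hold $\alpha$ symbols each. Any $k$ nodes determine the file, and a lost node is rebuilt from any $d$ others, each of which sends $\beta$ symbols. Dimakis et al.~\cite{dimakis} showed that
\[
F\le \sum\nolimits_{i=0}^{k-1}\min\big(\alpha,(d-i)\beta\big).
\]
The minimum bandwidth regenerating (MBR) point of this bound is
\begin{equation}
\alpha=d\beta,\qquad F=\Big(kd-\tbinom{k}{2}\Big)\beta ,
\label{eq:mbr}
\end{equation}
where a repair downloads no more than what was lost. Codes with $\beta=1$ are called \emph{scalar}. They have the smallest nodes, and stacking copies of them gives codes for every $\beta$.

The MBR point is achievable with exact repair. The repair-by-transfer codes of \cite{shah} achieve it for $d=n-1$, using an MDS code of length $\binom n2$. The product-matrix codes of \cite{rashmi} achieve it for all $(n,k,d)$. They are built on a linear $[n,d]$ MDS code, so a field with about $n$ elements suffices. Later works reduced the field size for $d=n-1$ \cite{lin}, or approached the MBR point asymptotically over a fixed field \cite{raviv}.

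Less is known in the converse direction. The properties of MBR codes found in \cite{shah} imply that, for $k\ge2$, the symbols sent to one node by the $n-1$ others form an MDS code. This gives $q\ge n-d$ for scalar codes, which does not meet the known constructions, even if the MDS conjecture is assumed. Determining the smallest field size of an MBR code is listed as an open problem in the surveys \cite{balaji,ramkumar}.

In this work we solve this problem for scalar linear codes whose length is large compared with $d$. The answer depends on the characteristic. In characteristic two, every MDS code of length $n-1$ allowed by the known bounds gives way to an MBR code of length $n$. In odd characteristic the last node can never be added. No bound on MDS codes can show this, since the MDS code seen by each single node does exist. The obstruction comes from three nodes taken together, and for $k<d$ we locate these nodes by intersection theory on an algebraic surface.

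Several ingredients are classical. The product argument in Proposition~\ref{prop:parity} is the one behind Segre's lemma of tangents \cite{segre}. Our first construction rests on interpolation at the intersection points of lines, as in \cite{chungyao}. The extra node in our second construction is the nucleus of the quadric Veronese variety, which is well known in finite geometry \cite{thasvm}. Placing many intersecting curves on a surface of low degree is the degree reduction technique of incidence geometry \cite{guthkatz,kollar}.

The results are stated in Section~\ref{sec:result}. Section~\ref{sec:struct} describes the structure of an MBR code and the obstruction in odd characteristic, and Section~\ref{sec:constr} gives the constructions. These are combined in Section~\ref{sec:proof}. The geometric part of the converse is proved in the Appendix.

\section{The Model and Main Results}
\label{sec:result}
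We write $I_n=\{1,\dots,n\}$, and describe a linear code by the spaces of linear functions of the file that its nodes store.

\begin{definition}
\label{def:code}
Let $1\le k\le d<n$. An $(n,k,d)$ \emph{scalar linear MBR code} over $\bbF_q$ consists of an $\bbF_q$-vector space $\cF$ of dimension $F=kd-\binom k2$, and subspaces $\cW_1,\dots,\cW_n\subseteq\cF$ of dimension at most $d$, with the following properties.
\begin{itemize}
\item \emph{Data recovery:} the sum of any $k$ of the $\cW_i$ is $\cF$.
\item \emph{Node repair:} for every $i\in I_n$ and every $\cA\subseteq I_n\setminus\{i\}$ with $|\cA|=d$, there are vectors $s_j\in\cW_j$, $j\in\cA$, whose span contains $\cW_i$.
\end{itemize}
\end{definition}

From now on, an \emph{$(n,k,d)$ code} means a code of this kind. The vector $s_j$ may depend on both $i$ and $\cA$. Deleting nodes from a code leaves a code, as long as more than $d$ nodes remain. For $k=1$, replication works over every field, so we assume $k\ge2$.

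Our main result gives the largest number of nodes that a given field supports.

\begin{thm}
\label{thm:main}
For every $d\ge2$ there is a number $q_0(d)$ such that the following holds for all prime powers $q\ge q_0(d)$ and all $2\le k\le d<n$. An $(n,k,d)$ code over $\bbF_q$ exists if and only if
\[
n\le
\begin{cases}
q+1 & \text{for $q$ odd},\\
q+2 & \text{for $q$ even and $d\ne3$},\\
q+3 & \text{for $q$ even and $d=3$}.
\end{cases}
\]
The ``if'' part holds for every prime power $q$.
\end{thm}

The smallest field can be read off from this theorem. It does not depend on $k$.

\begin{cor}
\label{cor:field}
Let $2\le k\le d$ and $n\ge q_0(d)+d$. The smallest $q$ for which an $(n,k,d)$ code over $\bbF_q$ exists is
\begin{itemize}
\item $n-3$, if $d=3$ and $n-3$ is a power of two;
\item $n-2$, if $n-2$ is a power of two;
\item the least prime power $q\ge n-1$, in all other cases.
\end{itemize}
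\end{cor}

For $k=d$ the field need not be large. An \emph{arc} in $\bbP^{d-1}(\bbF_q)$ is a set of at least $d$ points, any $d$ of which are independent. An arc of size $m$ exists if and only if a linear $[m,d]$ MDS code does. A \emph{normal rational curve} is the image of $\bbP^1$ under the map $t\mapsto(1,t,\dots,t^{d-1})$, $\infty\mapsto(0,\dots,0,1)$, in some basis. We call an arc \emph{classical} if it consists of the $q+1$ rational points of such a curve. Classical arcs correspond to doubly extended Reed--Solomon codes.

\begin{thm}
\label{thm:kd}
Let $2\le d<n$.
\begin{enumerate}
\item[(a)] If $q$ is even, an $(n,d,d)$ code over $\bbF_q$ exists if and only if a linear $[n-1,d]$ MDS code over $\bbF_q$ exists.
\item[(b)] Let $q$ be odd and $d\le q-1$, and suppose that every arc of size $q+1$ in $\bbP^{d-1}(\bbF_q)$ is classical. Then an $(n,d,d)$ code over $\bbF_q$ exists if and only if $n\le q+1$.
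\item[(c)] If $d\ge q$, an $(n,d,d)$ code over $\bbF_q$ exists if and only if $n\le d+2$.
\end{enumerate}
\end{thm}

\begin{cor}
\label{cor:prime}
Let $p$ be an odd prime, $2\le d<n$ and $d\neq(p+1)/2$. An $(n,d,d)$ code over $\bbF_p$ exists if and only if $n\le\max(p+1,d+2)$.
\end{cor}

\begin{remark}
These results do not cover the problem for all parameters. Our converse applies to linear codes with $\beta=1$. For $k<d$ it needs $q\ge q_0(d)$, and we do not compute $q_0(d)$. Theorem~\ref{thm:kd}(a) shows that an answer for all $(n,k,d)$ would also determine the maximum length of linear MDS codes in characteristic two.
\end{remark}

We use the following published facts about arcs in $\bbP^{d-1}(\bbF_q)$, $d\ge2$. See \cite{balllavrauw} for a survey.
\begin{enumerate}
\item[(A1)] An arc has at most $q+d-1$ points. If $d\ge q$, it has at most $d+1$ points \cite{bush}.
\item[(A2)] There is a number $q_1(d)$ such that the following holds for $q\ge q_1(d)$. If $q$ is odd, every arc of size $q+1$ is classical \cite{segre,thas}. If $q$ is even and $d\neq3$, every arc has at most $q+1$ points \cite{casse,btb}.
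\item[(A3)] If $q$ is an odd prime, $d\le q-1$ and $d\ne(q+1)/2$, every arc of size $q+1$ is classical \cite{ball,balllavrauw}.
\end{enumerate}

\section{Code Structure and Aligned Triples}
\label{sec:struct}

\subsection{The Arc of a Node}
The next proposition is the linear form of properties found in \cite{shah}. We include the short proof.

\begin{prop}
\label{prop:struct}
Every $(n,k,d)$ code with $k\ge2$ has the following properties.
\begin{enumerate}
\item[(i)] The sum of any $t\le k$ nodes has dimension $td-\binom t2$.
\item[(ii)] For $i\ne j$, the space $\cW_i\cap\cW_j$ is spanned by a single nonzero vector $p_{ij}=p_{ji}$.
\item[(iii)] For each $i$, the $n-1$ vectors $p_{ij}$, $j\neq i$, form an arc in $\bbP(\cW_i)\cong\bbP^{d-1}$.
\item[(iv)] The $\binom n2$ points $p_{ij}$ of $\bbP(\cF)$ are distinct.
\end{enumerate}
\end{prop}

\begin{proof}
List any $k$ nodes in any order. The node in position $t+1$ can be repaired from a helper set that contains the first $t$ nodes. Hence it adds at most $d-t$ to the dimension of their sum. Since $\sum_{t=0}^{k-1}(d-t)=F$, data recovery forces equality at every step. This proves (i). The cases $t=1,2$ give $\dim\cW_i=d$ and (ii).

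Now repair node $i$ from a set $\cA$. The $d$ vectors $s_j$ span a space containing the $d$-dimensional space $\cW_i$, so they are a basis of $\cW_i$. Thus $s_j$ is a nonzero multiple of $p_{ij}$, and (iii) follows. If two of the points in (iv) coincided, some point would lie in three nodes $i,j,l$. Then $p_{ij}$ and $p_{il}$ would be proportional, contrary to (iii).
\end{proof}

We refer to the arc in (iii) as the \emph{arc of node $i$}, and use the same symbol for a vector and its projective point.

\subsection{Aligned Triples}
The case that the bounds on arcs cannot decide is the following one.

\begin{definition}
A code over $\bbF_q$ with $k\ge2$ is \emph{full} if $n=q+2$ and the arc of every node is classical.
\end{definition}

Consider a full code, and let $C_i\subseteq\bbP(\cW_i)$ be a normal rational curve whose rational points form the arc of node $i$. Take three nodes, numbered $1,2,3$, and read these three indices modulo $3$. A change of the parameter $t$ by an element of $\mathrm{PGL}_2(\bbF_q)$ amounts to a change of basis. So for $i=1,2,3$ we can choose the parameter $t_i$ of $C_i$ such that
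\begin{equation}
t_i(p_{i,i-1})=0,\qquad t_i(p_{i,i+1})=\infty .
\label{eq:param}
\end{equation}
For a node $x\notin\{1,2,3\}$ write $t_i(x)=t_i(p_{ix})$. Then $x\mapsto t_i(x)$ is a bijection from the remaining $q-1$ nodes onto $\bbF_q^*$.

\begin{definition}
The three nodes are \emph{aligned} if the product $t_1(x)t_2(x)t_3(x)$ is the same for all $x\notin\{1,2,3\}$.
\end{definition}

\begin{prop}
\label{prop:parity}
If a full code over $\bbF_q$ has three aligned nodes, then $q$ is even.
\end{prop}

\begin{proof}
Let $\gamma\in\bbF_q^*$ be the common value of the product. The product of all elements of $\bbF_q^*$ is $-1$. Multiplying over the $q-1$ nodes $x$ gives $(-1)^3=\gamma^{q-1}=1$.
\end{proof}

It remains to find three aligned nodes. For $k=d$ this is a matter of linear algebra.

\begin{prop}
\label{prop:kd}
In a full code with $2\le k=d\le q-1$, any three nodes are aligned.
\end{prop}

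\begin{proof}
Let $Y$ be a set of $d-1$ nodes outside $\{1,2,3\}$. By Proposition~\ref{prop:struct}(i), their sum has dimension $F-1$. Let $f$ be a nonzero linear functional on $\cF$ that vanishes on this sum. By data recovery, $f$ is nonzero on each of $\cW_1,\cW_2,\cW_3$.

Evaluating $f$ at $(1,t,\dots,t^{d-1})\in\cW_i$ gives a nonzero polynomial in $t$ of degree at most $d-1$. It vanishes at the $d-1$ values $t_i(y)$, $y\in Y$, so it equals
\[
c_i\prod\nolimits_{y\in Y}\big(t-t_i(y)\big),\qquad c_i\ne0 .
\]
By \eqref{eq:param}, $f(p_{i,i-1})$ and $f(p_{i,i+1})$ are the constant and the leading coefficient of this polynomial, up to nonzero factors that do not depend on $f$. Hence
\[
\frac{f(p_{i,i-1})}{f(p_{i,i+1})}=\lambda_i\prod_{y\in Y}t_i(y),
\]
where $\lambda_i\ne0$ does not depend on $Y$. Since $p_{ij}=p_{ji}$, the product of the left-hand sides over $i=1,2,3$ is $1$. Therefore $\prod_{y\in Y}t_1(y)t_2(y)t_3(y)$ does not depend on $Y$.

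As $1\le d-1\le q-2$, for any two nodes $x,x'\notin\{1,2,3\}$ there is a set $Y$ that contains $x$ but not $x'$. Exchanging $x$ for $x'$ in $Y$ proves the claim.
\end{proof}

For $k<d$ there is no such functional $f$, because $d-1$ nodes already span $\cF$. We use instead the fact that a large number of curves $C_i$ meet pairwise.

\begin{prop}
\label{prop:geom}
For every $e\ge1$ there is a number $n_1(e)$ with the following property. Let $n\ge n_1(e)$, and let $C_1,\dots,C_n$ be smooth rational curves of degree $e$ in a projective space over an algebraically closed field. Suppose that for $i\neq j$ the scheme $C_i\cap C_j$ is a single reduced point $p_{ij}$, and that these $\binom n2$ points are distinct. Then the curves can be renumbered so that, for any isomorphisms $t_i:C_i\to\bbP^1$, $i=1,2,3$, satisfying \eqref{eq:param}, the product
\[
t_1(p_{1x})\,t_2(p_{2x})\,t_3(p_{3x})
\]
is the same for all $x\notin\{1,2,3\}$.
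\end{prop}

The proof is given in the Appendix.

\section{Code Constructions}
\label{sec:constr}
To verify node repair, it suffices to exhibit vectors $p_{ij}\in\cW_i\cap\cW_j$ such that, for each $i$, any $d$ of the $p_{ij}$ span $\cW_i$. All of the constructions below are checked in this way.

\subsection{Codes from Lines in a Plane}
Consider the following lines in $\bbP^2(\bbF_q)$:
\begin{equation}
\begin{aligned}
&t^2x+ty+z=0\quad(t\in\bbF_q),\qquad x=0,\\
&\text{and, if $q$ is even,}\quad y=0 .
\end{aligned}
\label{eq:lines}
\end{equation}
Their coefficient vectors form a conic, together with its nucleus when $q$ is even. So no three of the lines are concurrent. For either parity they cover exactly $\binom{q+2}{2}<q^2+q+1$ points. We fix a point $O\in\bbP^2(\bbF_q)$ that lies on none of them.

\begin{prop}
\label{prop:plane}
Let $2\le k\le d<n$. An $(n,k,d)$ code over $\bbF_q$ exists if $n\le q+1$, and also if $q$ is even and $n=q+2$.
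\end{prop}

\begin{proof}
Take $n$ of the lines \eqref{eq:lines}, say $\ell_1,\dots,\ell_n$. Let the file be an element of the space $\cM$ of ternary forms of degree $d-1$ that have multiplicity at least $d-k$ at $O$. In coordinates $(u:v:w)$ with $O=(0:0:1)$, this space is spanned by the monomials $u^av^bw^{d-1-a-b}$ with $d-k\le a+b\le d-1$. Hence
\[
\dim\cM=\sum\nolimits_{s=d-k}^{d-1}(s+1)=kd-\tbinom k2 .
\]
Let $\cF=\cM^*$. Node $i$ stores the restriction of the file to $\ell_i$. This is a binary form of degree $d-1$, and its $d$ coefficients span $\cW_i$.

\textbf{Node repair:} Let $p_{ij}$ be evaluation at a fixed vector representing the point $\ell_i\cap\ell_j$. Any $d$ helpers of node $i$ supply the values of its binary form at $d$ distinct points of $\ell_i$. These values determine the form.

\textbf{Data recovery:} Suppose that $f\in\cM$ restricts to zero on $k$ of the lines. Then $f$ is divisible by the product of their equations, which does not vanish at $O$. If $f$ were nonzero, the quotient would be a nonzero form of degree $d-1-k$ with multiplicity at least $d-k$ at $O$. This is impossible.
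\end{proof}

\subsection{Appending a Node in Characteristic Two}
For $k=d$, the product-matrix code of \cite{rashmi} has one node for each point of an arc. In characteristic two it has room for one more.

\begin{prop}
\label{prop:nucleus}
Let $q$ be even and $2\le d<n$. If $\bbP^{d-1}(\bbF_q)$ contains an arc of size $n-1$, then an $(n,d,d)$ code over $\bbF_q$ exists.
\end{prop}

\begin{proof}
Let $\cL$ be the space of linear forms in $d$ variables, and let $v_1,\dots,v_{n-1}\in\cL$ be an arc. Let $\cF$ be the space of quadratic forms, which has dimension $\binom{d+1}2=d^2-\binom d2$. Put
\[
\cW_i=v_i\cL\quad(i<n),\qquad \cW_n=\{v^2:v\in\cL\}.
\]
Squaring is additive and is a bijection of $\bbF_q$. So $\cW_n$ is a subspace of dimension $d$, and squaring takes bases of $\cL$ to bases of $\cW_n$.

\textbf{Node repair:} Take $p_{ij}=v_iv_j$ for distinct $i,j<n$, and $p_{in}=v_i^2$. The $n-1$ vectors of a node $i<n$ are the images of $v_1,\dots,v_{n-1}$ under multiplication by $v_i$. Those of node $n$ are their images under squaring. In both cases any $d$ of them span the node.

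\textbf{Data recovery:} Any $d$ of the $v_i$ form a basis of $\cL$, so the corresponding nodes span $\cF$. Given $d-1$ of the $v_i$, complete them to a basis by a form $v$. Every quadratic monomial in this basis is either divisible by one of these $v_i$, or equal to $v^2\in\cW_n$. So these $d-1$ nodes together with node $n$ also span $\cF$.
\end{proof}

\begin{prop}
\label{prop:d3}
If $q$ is even, then $(q+3,3,3)$ and $(q+3,2,3)$ codes over $\bbF_q$ exist.
\end{prop}

\begin{proof}
Let $v_1,\dots,v_{q+2}$ be the equations of the lines $\ell_i$ in \eqref{eq:lines}. Proposition~\ref{prop:nucleus} gives a code with $n=q+3$ and $k=d=3$. Here $\dim\cF=6$, and the sum of any two nodes has dimension $5$.

Let $\kappa\in\cF$ be an irreducible binary quadratic form in two independent linear forms that vanish at $O$. As $O\notin\ell_i$, the restriction of $\kappa$ to $\ell_i$ is irreducible. For distinct $i,j<n$, the forms in $\cW_i+\cW_j$ vanish at the rational point $\ell_i\cap\ell_j$, and the forms in $\cW_i+\cW_n$ restrict to squares on $\ell_i$. Hence $\kappa$ does not lie in the sum of any two nodes.

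It follows that the images of any two nodes span the $5$-dimensional space $\cF/\langle\kappa\rangle$. Node repair is preserved in a quotient. So these images form a $(q+3,2,3)$ code.
\end{proof}

\section{Proof of the Main Results}
\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The ``if'' part is given by Propositions~\ref{prop:plane} and~\ref{prop:d3}. For the converse, let
\[
q_0(d)=\max\{d+1,\ q_1(d),\ n_1(d-1)\},
\]
and consider an $(n,k,d)$ code over $\bbF_q$ with $q\ge q_0(d)$. By Proposition~\ref{prop:struct}(iii), there is an arc of size $n-1$ in $\bbP^{d-1}(\bbF_q)$. If $q$ is even, (A2) gives $n\le q+2$ for $d\ne3$, and (A1) gives $n\le q+3$ for $d=3$.

Let $q$ be odd, and suppose that $n\ge q+2$. After deleting nodes we may assume that $n=q+2$. By (A2) the code is full. Regard its curves $C_i\subseteq\bbP(\cW_i)$ as curves in $\bbP(\cF)$ over the algebraic closure of $\bbF_q$. They are smooth rational curves of degree $d-1$.

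The scheme $C_i\cap C_j$ contains $p_{ij}$. It is also contained in $\bbP(\cW_i)\cap\bbP(\cW_j)$, which is the reduced point $p_{ij}$ by Proposition~\ref{prop:struct}(ii). These points are distinct by Proposition~\ref{prop:struct}(iv). Hence Proposition~\ref{prop:geom} applies, and the code has three aligned nodes. This contradicts Proposition~\ref{prop:parity}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:field}]
If a code over $\bbF_q$ exists, Proposition~\ref{prop:struct}(iii) and (A1) give $q\ge n-d\ge q_0(d)$. So the condition of Theorem~\ref{thm:main} is necessary and sufficient for every prime power $q$. The corollary lists its least solution.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kd}]
Part (a) follows from Propositions~\ref{prop:struct}(iii) and~\ref{prop:nucleus}.

In part (b), existence is given by Proposition~\ref{prop:plane}. A code with $n\ge q+2$ would give a full code after deleting nodes. Propositions~\ref{prop:kd} and~\ref{prop:parity} exclude this.

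In part (c), the bound $n\le d+2$ follows from Proposition~\ref{prop:struct}(iii) and (A1). For existence we use alternating tensors, in the spirit of the skew-symmetric codes of \cite{lin}. Let $v_1,\dots,v_{d+2}$ be a basis of $V=\bbF_q^{d+1}$ together with its sum, so that any $d+1$ of these vectors are independent. Put $\cF=\Lambda^2V$, $\cW_i=v_i\wedge V$ and $p_{ij}=v_i\wedge v_j$. Then $\dim\cF=\binom{d+1}{2}$ and $\cW_i\cong V/\langle v_i\rangle$, so any $d$ of the $p_{ij}$ span $\cW_i$. The quotient of $\cF$ by any $d$ nodes is the exterior square of a one-dimensional space, which is zero. This is a $(d+2,d,d)$ code.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:prime}]
For $d\le p-1$, apply Theorem~\ref{thm:kd}(b) and (A3). For $d\ge p$, apply Theorem~\ref{thm:kd}(c).
\end{proof}

\appendices
\section{Proof of Proposition~\ref{prop:geom}}
We show that the curves lie on one surface, and that a birational map from this surface to the plane turns them into lines. The proposition then follows from the theorem of Menelaus.

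For a smooth projective surface $X$, let $\rho(X)$ be the rank of its group of divisors modulo numerical equivalence. We use the Hodge index theorem \cite[V.1]{hartshorne} in the following form: if $H^2>0$ and $H\cdot E=0$, then $E^2\le0$, with equality only if $E$ is numerically trivial. We first record two standard facts, with proofs that are valid in every characteristic.

\begin{lem}
\label{lem:res}
For every $D$ there is a number $c$ with the following property. Let $\Sigma\subseteq\bbP^3$ be an integral surface of degree at most $D$ over any algebraically closed field. Then there are a smooth projective surface $X$ with $\rho(X)\le c$, a birational morphism $\mu:X\to\Sigma$, and a form $g$ of degree between $1$ and $c$ that is not identically zero on $\Sigma$, such that $\mu$ is an isomorphism over $\Sigma\setminus\{g=0\}$.
\end{lem}

\begin{proof}
The absolutely irreducible quaternary forms of degree at most $D$ are parametrized by a scheme of finite type over $\mathbb Z$. By noetherian induction, it suffices to show that every integral closed subscheme $T$ has a nonempty open subset on which a single $c$ works.

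Over the algebraic closure of the function field of $T$, the generic surface has a projective resolution of singularities \cite{lipman}. This resolution is an isomorphism outside the zero set of some form $g$. These data are defined over a finite extension of the function field. So they extend over an integral scheme $T'$ of finite type that dominates $T$.

After shrinking $T'$, we may assume that some prime $l$ is invertible on $T'$, that the resolutions form a smooth projective family with geometrically integral fibers, and that $\mu$ and $g$ have the stated properties on every fiber. The second $l$-adic Betti number is constant in this family, and it bounds $\rho$ \cite{milne}. The image of $T'$ contains a nonempty open subset of $T$, which proves the claim.
\end{proof}

\begin{lem}
\label{lem:plane}
Let $\Gamma$ be a smooth rational curve with $\Gamma^2=1$ on a smooth projective surface $X$. Then there is a birational morphism $\pi:X\to\bbP^2$ with $\pi^*\cO(1)=\cO_X(\Gamma)$.
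\end{lem}

\begin{proof}
The curve $\Gamma$ is nef, and adjunction gives $K_X\cdot\Gamma=-3$. Hence $K_X$ has no nonzero section, and $H^2(\cO_X)=0$. The Picard scheme is then reduced, so $\dim H^1(\cO_X)$ is the dimension of the Albanese variety \cite{badescu}.

The Albanese map contracts the rational curve $\Gamma$. The pullback $A$ of an ample divisor under this map therefore has $A\cdot\Gamma=0$ and $A^2\ge0$. By the Hodge index theorem $A$ is numerically trivial, so the map is constant. Thus $H^1(\cO_X)=0$. The sequence
\[
0\to\cO_X\to\cO_X(\Gamma)\to\cO_{\bbP^1}(1)\to0
\]
now shows that $\cO_X(\Gamma)$ has exactly three independent sections, and that they have no common zero. They define a morphism to $\bbP^2$ of degree $\Gamma^2=1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:geom}]
All of the constants below depend only on $e$, and $n$ is assumed to be large in terms of them.

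\textbf{Reduction to $\bbP^3$:} The union $C$ of the curves is smooth outside the points $p_{ij}$. At each of these points it has two smooth branches with distinct tangents. The secant lines and embedded tangent spaces of $C$ therefore lie in a closed set of dimension at most three. In $\bbP^N$ with $N>3$, projection from a point outside this set embeds $C$ and preserves the degrees. So we may assume that $C\subseteq\bbP^3$.

\textbf{A surface of bounded degree:} Let $D=6e^2$, so that $\binom{D+3}{3}>(De+1)^2$. Vanishing on one of the curves imposes at most $De+1$ linear conditions on forms of degree $D$. So some nonzero form of degree $D$ vanishes on $De+1$ of the curves. Every other curve meets these in $De+1$ distinct points, and hence the form vanishes on it too.

One of the irreducible factors of this form vanishes on at least $n/D\ge De+1$ curves. By the same argument, it vanishes on all of them. Thus $C$ lies on an integral surface $\Sigma$ of degree at most $D$. Take $c$, $\mu:X\to\Sigma$ and $g$ from Lemma~\ref{lem:res}, and let $B=\Sigma\cap\{g=0\}$. This is a curve of degree at most $cD$.

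\textbf{Intersection numbers:} For each $x\in I_n$, let $\Gamma_x$ be the sum of the irreducible curves in $X$ that $\mu$ maps onto $C_x$. Call $i\in I_n$ \emph{regular} if $C_i\not\subseteq B$. All but at most $cD$ indices are regular. For regular $i$, the curve $\Gamma_i$ is irreducible and maps birationally onto the smooth curve $C_i$. Hence $\mu:\Gamma_i\to C_i$ is an isomorphism. Let $\tilde p_{ix}$ be the point of $\Gamma_i$ above $p_{ix}$.

Let $i$ be regular and $x\neq i$. The scheme $\Gamma_x\cap\Gamma_i$ is contained in $\mu^{-1}(C_x)\cap\Gamma_i$. The map $\mu$ identifies the latter with the reduced point $C_x\cap C_i$. Therefore
\begin{equation}
\Gamma_x\cdot\Gamma_i=
\begin{cases}
1&\text{if }\tilde p_{ix}\in\Gamma_x,\\
0&\text{otherwise.}
\end{cases}
\label{eq:01}
\end{equation}
We claim that, for each $x$, the second case occurs for at most $c'=c+ecD$ regular indices $i\neq x$. Since the points $p_{ix}$ are distinct for distinct $i$, it suffices to count these points.

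If $x$ is regular, the second case requires $p_{ix}\in B$. The curve $C_x$ meets $B$ in at most $ce\le c'$ points.

If $x$ is not regular, then $\tilde p_{ix}$ lies in $\mu^{-1}(B)$. This is the zero set of a nonzero section of a line bundle, so it contains an irreducible curve $E$ through $\tilde p_{ix}$. In the second case of \eqref{eq:01} we have $\mu(E)\ne C_x$, and there are two possibilities.
\begin{itemize}
\item The image $\mu(E)$ is a component of $B$ other than $C_x$. By B\'ezout's theorem, these components meet $C_x$ in at most $ecD$ points.
\item The image $\mu(E)$ is the point $p_{ix}$. Contracted curves are orthogonal to $\mu^*\cO(1)$, so they have negative self-intersection by the Hodge index theorem. Curves contracted to distinct points are disjoint, and thus numerically independent. So there are at most $\rho(X)\le c$ such points.
\end{itemize}
This proves the claim.

\textbf{A class of self-intersection one:} By the claim, we can greedily choose a set $J$ of at least $(n-cD)/(c'+1)$ regular indices such that $\Gamma_i\cdot\Gamma_j=1$ for all distinct $i,j\in J$. The matrix $(\Gamma_i\cdot\Gamma_j)_{i,j\in J}$ has rank at most $c$. Subtracting the all-ones matrix leaves the diagonal matrix with entries $\Gamma_i^2-1$, which therefore has rank at most $c+1$. After removing at most $c+1$ indices from $J$, we have $\Gamma_i^2=1$ for all $i\in J$. Since $n$ is large, we still have $|J|\ge c'+3$.

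For $i,j\in J$ we have $(\Gamma_i-\Gamma_j)\cdot\Gamma_i=0$ and $(\Gamma_i-\Gamma_j)^2=0$. By the Hodge index theorem, all $\Gamma_i$ with $i\in J$ are numerically equivalent. Now let $x\in I_n$ be arbitrary. The claim provides some $i\in J\setminus\{x\}$ with $\Gamma_x\cdot\Gamma_i=1$. Hence
\begin{equation}
\Gamma_x\cdot\Gamma_i=1\qquad\text{for all }x\in I_n,\ i\in J .
\label{eq:all}
\end{equation}

\textbf{Passing to the plane:} Renumber the curves so that $1,2,3\in J$. Let $\pi:X\to\bbP^2$ be given by Lemma~\ref{lem:plane} for $\Gamma=\Gamma_1$. By \eqref{eq:all}, each $\Gamma_x$ has exactly one component that $\pi$ does not contract, and this component maps birationally onto a line $\ell_x$. Every other component of $\Gamma_x$ has intersection number zero with $\Gamma_1$. It then has intersection number zero with $\Gamma_2$ and $\Gamma_3$ as well, and so it is disjoint from all three. By \eqref{eq:01} and \eqref{eq:all}, it follows that
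\begin{equation}
\pi(\tilde p_{ix})\in\ell_i\cap\ell_x\qquad\text{for }i\in\{1,2,3\},\ x\ne i .
\label{eq:incid}
\end{equation}

For $i=1,2,3$ we obtain an isomorphism $\pi_i:C_i\to\ell_i$ with $\pi_i(p_{ix})=\pi(\tilde p_{ix})$. The lines $\ell_1,\ell_2,\ell_3$ are distinct because $\pi$ is birational. They are not concurrent, because $\pi_1(p_{12})\ne\pi_1(p_{13})$. Choose coordinates in which $\ell_i$ is the line where the $i$-th coordinate vanishes, and parametrize the three lines by
\[
(0:1:u_1),\qquad (u_2:0:1),\qquad (1:u_3:0).
\]
The function $u_i\circ\pi_i$ has its zero at $p_{i,i-1}$ and its pole at $p_{i,i+1}$. By \eqref{eq:param}, it is a nonzero constant multiple of $t_i$.

For $x\notin\{1,2,3\}$, the three points $\pi_i(p_{ix})$ lie on the line $\ell_x$ by \eqref{eq:incid}. Their parameters therefore satisfy
\[
0=\det\begin{pmatrix}0&1&u_1\\ u_2&0&1\\ 1&u_3&0\end{pmatrix}=1+u_1u_2u_3 .
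\]
Hence $t_1(p_{1x})\,t_2(p_{2x})\,t_3(p_{3x})$ does not depend on $x$.
\end{proof}

\end{document}
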